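\documentclass[final,3p,times,12pt]{elsarticle}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}
\biboptions{numbers,sort&compress}
\numberwithin{equation}{section}

\newcommand{\Vsub}{\mathcal V_{\leq 1}}
\newcommand{\Vone}{\mathcal V_1}
\newcommand{\FVA}{\omega\mathbf{FVA}}
\newcommand{\FS}{\mathbf{FS}}
\newcommand{\DCPO}{\mathbf{DCPO}}
\newcommand{\Fac}{\mathcal F}
\newcommand{\id}{\operatorname{id}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\R}{\mathbb R}
\newcommand{\Rplus}{\mathbb R_{\geq 0}}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\up}{\mathord{\uparrow}}
\newcommand{\down}{\mathord{\downarrow}}
\newcommand{\eps}{\varepsilon}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
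\newtheorem{definition}[theorem]{Definition}

\begin{document}

\begin{frontmatter}

\title{Erosion in closed form: a short proof that finite-valuation approximable domains solve the Jung--Tix problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chen, Kou and Lyu proved that the category $\FVA$ of finite-valuation approximable domains consists of pointed countably based FS-domains, is saturated and Cartesian closed, and is closed under the powerdomains $\Vsub$ and $\Vone$. We give a short proof of their theorem in full. The main tool is an explicit piecewise affine map that lowers the valuations on a finite poset and preserves their order. It replaces the recursively defined flow of the original proof, and its monotonicity is a check of two cases. Since the map accepts valuations of any finite mass, it also removes the convex geometry from the construction of finite kernels. The only facts about valuations that we import are the splitting lemma and the basic properties of integration.
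\end{abstract}

\end{frontmatter}

\tableofcontents

\section{Introduction}

\subsection{Domains and their finite approximations}

In domain theory a data type is a directed-complete poset, a program is a map preserving directed suprema, and recursion is a least fixed point \cite{AJ,GHK}. Higher-order types call for a Cartesian closed category, and the continuous dcpos as a whole do not form one \cite{Jung89}. Two of their main Cartesian closed subcategories are described by approximating the identity map from below. For RB-domains the approximating maps have finite image. For Jung's FS-domains they are only required to be finitely separated from the identity \cite{Jung90}.

\subsection{The Jung--Tix problem and earlier work}

Probabilistic choice is modelled by the powerdomains $\Vsub$ and $\Vone$ of continuous valuations \cite{JP,Jones}. The Jung--Tix problem asks for a Cartesian closed category of continuous domains that is closed under these constructions. Jung and Tix \cite{JT} found the question hard already for powerdomains of finite posets, where they could treat trees and reversed trees. Goubault-Larrecq \cite{GL} obtained closure under the powerdomain for a class of quasicontinuous domains, which is not Cartesian closed. RB-domains are now known to fail: for finite $P$, the domain $\Vone(P)$ is RB only when $P$ is a rooted tree (see \cite{Chen}).

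Chen, Kou and Lyu \cite{CKL} solved the problem with the category $\FVA$ of dcpos whose identity is the supremum of an increasing sequence of maps that factor through spaces $\Vsub(P)$, with $P$ finite. Their proof has three parts. A flow that erodes the top of the support of a valuation shows that $\Vsub(P)$ is an FS-domain. A saturation theorem reduces all closure properties to the spaces $\Vsub(P)$. Finally, random rounding on the polytopes $[A\to\Vsub(P)]$, with $A$ finite, produces the required factorizations.

Xi, Shen and Zhao \cite{XSZ} later proved that $\Vsub$ and $\Vone$ preserve all pointed FS-domains, using logarithmic weights and compensating masses placed at finitely many anchors. This is a second solution of the Jung--Tix problem. It does not construct factorizations through the spaces $\Vsub(P)$, and so does not yield the closure properties of $\FVA$. We know of no proof of those properties other than the one in \cite{CKL}.

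\subsection{Contribution and outline of the proof}

We give a short proof of the whole main theorem of Chen, Kou and Lyu \cite[Theorem~5.22]{CKL}, which is Theorem~\ref{thm:main} below. We keep their three-part plan and use no result of \cite{CKL} or \cite{XSZ}.

The main change is in Section~\ref{sec:erosion}, where the single formula \eqref{eq:Phi} replaces the flow. There is no recursion, semigroup law or first-contact argument. Section~\ref{sec:factorization} proves saturation directly for dcpos, without first establishing their continuity. As a result we need neither the Cartesian closedness of FS-domains nor Jones's theorem that $\Vsub$ preserves continuity. In Section~\ref{sec:solution} we round \emph{upward}, possibly out of the domain, and let the erosion map bring the result back. This dispenses with the interior points of the polytope and the contraction towards them. One difference identity then replaces both the coupling argument and the continuity argument of \cite{CKL}.

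Several ingredients are borrowed. The linear part of \eqref{eq:Phi}, and thresholds that are geometric in $|\down p|$, appear in \cite[Appendix~B]{CKL}, where they serve to truncate infinite valuations. The closest precedent for our penalty term is the compensating mass of \cite{XSZ}, which also offsets the loss caused by an upward move and is also checked one move at a time. Random rounding along the generators of the order, and the use of the resulting kernels for powerdomains and function spaces, are due to \cite{CKL}. The difference identity is a form of the classical derivative formula for box splines \cite{dBHR}. Squaring finitely separated maps goes back to Jung \cite{Jung90}, and our use of it follows \cite[Lemma~4.4]{CKL} and its variant in \cite{XSZ}.

\section{Preliminaries}

\subsection{Domains and finite separation}

Our terminology is that of \cite{AJ,GHK}. We write $\DCPO$ for the Cartesian closed category of dcpos and Scott-continuous maps, $[D\to E]$ for its function spaces, and $r^+=\max\{r,0\}$ for real $r$. Retracts and factorizations are taken in $\DCPO$. An \emph{approximate identity} on $D$ is an increasing sequence $(a_i)_{i\in\N}$ in $[D\to D]$ with supremum $\id_D$. Composition preserves directed suprema, so $(a_i^2)_i$ is then an approximate identity too.

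A map $f\in[D\to D]$ is \emph{finitely separated} if there is a finite set $M\subseteq D$, called a \emph{separator}, such that every $x\in D$ satisfies $f(x)\leq m\leq x$ for some $m\in M$. The dcpo $D$ is an \emph{FS-domain} if $\id_D$ is a directed supremum of such maps. FS-domains form the full subcategory $\FS$ of $\DCPO$. The following fact is standard.

\begin{lemma}\label{lem:nbhd}
If $f$ is finitely separated, then every $x$ has a Scott-open neighbourhood contained in $\up f(x)$. In particular $f(x)\ll x$, and FS-domains are continuous.
\end{lemma}

\begin{proof}
Let $M$ be a separator and put $M'=\{m\in M:f(x)\nleq m\}$. The set $O=D\setminus f^{-1}(\down M')$ is Scott open and contains $x$. If $z\in O$ and $f(z)\leq m\leq z$ with $m\in M$, then $m\notin M'$, so $f(x)\leq m\leq z$.
\end{proof}

\subsection{Valuations and integration}

A \emph{continuous valuation} on a dcpo $D$ is a strict, modular, Scott-continuous map $\nu$ from the Scott-open sets of $D$ to $[0,\infty]$. Those with $\nu(D)\leq1$ form the dcpo $\Vsub(D)$, and those with $\nu(D)=1$ form $\Vone(D)$. The order and directed suprema are computed on each open set. Both constructions are monads on $\DCPO$, acting on maps by $\Vsub(f)(\nu)(O)=\nu(f^{-1}(O))$. We use two standard facts, valid for all dcpos \cite{JP,Jones,GJT}.
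\begin{enumerate}[label=\textup{(I\arabic*)}]
\item\label{I1} The integral $\int\varphi\,d\nu$ of a Scott-continuous $\varphi:D\to[0,1]$ against $\nu\in\Vsub(D)$ is Scott-continuous in $\varphi$ and in $\nu$, and $\int\mathbf 1_O\,d\nu=\nu(O)$ for open $O$. For finite $D$ it is the usual weighted sum.
\item\label{I2} If $k:D\to\Vsub(E)$ is Scott-continuous, then $(k^\dagger\nu)(O)=\int k(x)(O)\,d\nu(x)$ defines a Scott-continuous map $k^\dagger:\Vsub(D)\to\Vsub(E)$.
\end{enumerate}

\subsection{Valuations on finite posets}

Let $P$ be a finite poset. Its open sets are its upper sets. The valuations of finite mass on $P$ are the vectors $\mu\in\Rplus^P$, where $\mu(U)=\sum_{p\in U}\mu_p$; see \cite{JT}. We order all of $\R^P$ by
\[
  \mu\leq\nu\iff \mu(U)\leq\nu(U)\text{ for every upper set }U\subseteq P.
\]
Between vectors, $\leq$ always denotes this order. It is implied by entrywise inequality. The \emph{elementary directions} are the unit vectors $\delta_q$ and the differences $\delta_q-\delta_r$ with $r<q$. Each of them is $\geq0$.

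\begin{lemma}[Splitting lemma {\cite{Jones}, \cite[Lemmas~5 and~6]{JT}}]\label{lem:split}
If $\mu\leq\nu$ in $\Rplus^P$, there are numbers $c_{rq}\geq0$, for $r\leq q$, with $\sum_qc_{rq}=\mu_r$ and $\sum_rc_{rq}\leq\nu_q$. Hence $\nu$ is reached from $\mu$, within $\Rplus^P$, by finitely many steps, each adding a nonnegative multiple of an elementary direction.
\end{lemma}

For the second sentence, move the mass $c_{rq}$ from $r$ to $q$ for each pair $r<q$, and then add what is missing.

For a second finite poset $A$, the dcpo $K=[A\to\Vsub(P)]$ consists of the monotone maps $A\to\Vsub(P)$. It is a convex subset of $\R^{A\times P}$ containing $0$, and it equals $\Vsub(P)$ when $A$ is a point. We order $\R^{A\times P}=(\R^P)^A$ pointwise in $A$. Directed suprema in $K$ are computed in each quantity $x(a)(U)$, and $x(a)_p=x(a)(\up p)-x(a)(\up p\setminus\{p\})$. Thus a directed set converges to its supremum in the Euclidean topology, which gives the following.

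\begin{lemma}\label{lem:scott}
Let $F$ be a finite poset. A map $k:K\to\Vsub(F)$ is Scott-continuous if $x\mapsto k(x)(V)$ is monotone and Euclidean-continuous for every upper set $V\subseteq F$.
\end{lemma}

\section{Erosion of valuations on a finite poset}\label{sec:erosion}

In this section $P$ is a finite poset with $n\geq1$ elements. We construct a monotone map, close to the identity, that takes a fixed amount of mass from every upper set that has this much and empties the other upper sets.

\subsection{Definition of the erosion map}

The obvious candidate, with entries $(\mu_p-t)^+$, is not monotone. Mass moved from $r$ to an empty point $q>r$ is lost at $r$ before it shows at $q$. We repair this by charging $r$ a penalty for each nearly empty $\up q$ with $q>r$. The penalty is refunded as $\up q$ fills.

Fix $0<\eps\leq1/(2n)$, and put $t=\eps^{2n+2}$ and $T_p=\eps^{2|\down p|}$. For $\mu\in\Rplus^P$ define $\Phi(\mu)\in\Rplus^P$ by
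\begin{equation}\label{eq:Phi}
  \Phi(\mu)_p=b_p(\mu)^+,\qquad
  b_p(\mu)=(1-n\eps)\mu_p+\eps\mu(\up p)-t-\sum_{q>p}\bigl(T_q-\mu(\up q)\bigr)^+.
\end{equation}
The map $\Phi$ is Euclidean-continuous. The number $t$ and each $T_q$ with $q>p$ are at most $\eps^2T_p$, so $t+\sum_{q>p}T_q\leq n\eps^2T_p\leq\eps T_p$. Therefore
\begin{equation}\label{eq:low}
  b_p(\mu)\geq(1-n\eps)\mu_p+\eps\bigl(\mu(\up p)-T_p\bigr).
\end{equation}

\subsection{Order preservation and upper-set bounds}

\begin{lemma}\label{lem:monotone}
The map $\Phi:\Rplus^P\to\Rplus^P$ is monotone.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:split} it suffices to consider one step from $\mu$ to $\mu'=\mu+sv$, with $s\geq0$ and $v$ elementary. No upper set loses mass in this step, and apart from its first term $b_p$ is a nondecreasing function of upper-set masses. If $v=\delta_q$, then no $b_p$ decreases and we are done.

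Let $v=\delta_q-\delta_r$ with $r<q$. Then only $b_r$ can decrease, and by at most $(1-n\eps)s$. The mass of $\up q$ grows by $s$. After cutting the step in two if necessary, we are in one of the following cases.

\emph{Case 1: $\mu'(\up q)\leq T_q$.} The penalty $(T_q-\mu(\up q))^+$ in $b_r$ falls by $s$. So $b_r$ does not decrease either, and no entry of $\Phi$ decreases.

\emph{Case 2: $\mu(\up q)\geq T_q$.} Then $b_q(\mu)\geq0$ by \eqref{eq:low}, so the $q$-entry of $\Phi$ gains at least $(1-n\eps)s$. The $r$-entry loses at most this amount, and no other entry decreases. An upper set containing $r$ contains $q$, so $\Phi(\mu)\leq\Phi(\mu')$.
\end{proof}

\begin{proposition}\label{prop:erosion}
There are positive numbers $\beta_i$ decreasing to $0$ and monotone Euclidean-continuous maps $\Phi_i:\Rplus^P\to\Rplus^P$ such that, for every upper set $U$,
\begin{align}
  \Phi_i(\mu)(U)&\leq\bigl(\mu(U)-2\beta_{i+1}\bigr)^+ &&(\mu\in\Rplus^P),\label{eq:upper}\\
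  \Phi_i(\mu)(U)&\geq\bigl(\mu(U)-\beta_i\bigr)^+ &&(\mu\in\Vsub(P)).\label{eq:lower}
\end{align}
\end{proposition}

\begin{proof}
Consider first $\Phi$. If $\Phi(\mu)(U)>0$, add up $b_p(\mu)$ over the $p\in U$ where it is positive. There are between $1$ and $n$ such points, and each has $\mu(\up p)\leq\mu(U)$. Hence
\[
  \Phi(\mu)(U)\leq(1-n\eps)\mu(U)+n\eps\mu(U)-t=\mu(U)-t.
\]
If $\mu(P)\leq1$, then adding up \eqref{eq:low} over $U$ and using $T_p\leq1$ gives
\[
  \Phi(\mu)(U)\geq(1-n\eps)\mu(U)-n\eps\geq\mu(U)-2n\eps.
\]
Now put $\beta_0=1$. Given $\beta_i$, let $\Phi_i$ be the map $\Phi$ for $\eps=\beta_i/(2n)$, and put $\beta_{i+1}=t/2$. Then $\beta_{i+1}\leq\beta_i/4$, and both bounds hold.
\end{proof}

\subsection{Finite separation}

\begin{theorem}\label{thm:FS}
For every finite poset $P$, the dcpo $\Vsub(P)$ has an approximate identity of finitely separated maps.
\end{theorem}

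\begin{proof}
This is trivial for $P=\varnothing$. Otherwise, by \eqref{eq:upper}, \eqref{eq:lower} and Lemma~\ref{lem:scott}, the maps $\Phi_i$ restrict to Scott-continuous self-maps of $\Vsub(P)$ that increase to the identity. Fix $i$ and an integer $N\geq n/\beta_{i+1}$. Rounding each entry of $\mu\in\Vsub(P)$ down to a multiple of $1/N$ gives a valuation $\bar\mu$ with $(\mu(U)-\beta_{i+1})^+\leq\bar\mu(U)\leq\mu(U)$. So $\Phi_i(\mu)\leq\bar\mu\leq\mu$, and $\bar\mu$ ranges over a finite set.
\end{proof}

\section{Factorization approximation and the category \texorpdfstring{$\FVA$}{omega-FVA}}\label{sec:factorization}

We recall the definition of $\FVA$ and derive from Theorem~\ref{thm:FS} the properties that do not involve type constructors.

\begin{definition}[\cite{CKL}]
For a class $\mathbf C$ of dcpos, $\Fac(\mathbf C)$ is the class of dcpos having an approximate identity each of whose members factors through some member of $\mathbf C$. The \emph{finite-valuation approximable domains} are the objects of
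\[
  \FVA=\Fac\bigl(\{\Vsub(P):P\text{ a finite poset}\}\bigr),
\]
regarded as a full subcategory of $\DCPO$.
\end{definition}

Call a self-map \emph{good} if it is finitely separated and factors through $\Vsub(P)$ for some finite $P$. Let $\mathbf G$ be the class of dcpos having an approximate identity of good maps.

\begin{lemma}\label{lem:saturation}
$\Fac(\mathbf G)=\mathbf G$.
\end{lemma}

\begin{proof}
Constant sequences give $\mathbf G\subseteq\Fac(\mathbf G)$. Conversely, let $a_i=e_ip_i$ be an approximate identity on $D$, with $p_i:D\to B_i$, $e_i:B_i\to D$ and $B_i\in\mathbf G$. Take an approximate identity $(g_{ij})_j$ of good maps on $B_i$, and put $h_{ij}=e_ig_{ij}p_i$. Since $a_i\leq\id_D$, the image under $e_i$ of a separator of $g_{ij}$ is a separator of $h_{ij}$. So $h_{ij}$ is good, and so is $h_{ij}^2\leq h_{ij}$.

The maps $h_{ij}^2$ increase with $j$ to $a_i^2$, and these increase to $\id_D$. Thus the countable set $H=\{h_{ij}^2:i,j\in\N\}$ has supremum $\id_D$. Moreover, given finitely many points, each with a Scott-open neighbourhood, some $h\in H$ maps every one of the points into its neighbourhood: choose first $i$ and then $j$ large.

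Let $f_1,f_2$ be two of the maps $h_{ij}$, with separators $M_1,M_2$. By the last observation and Lemma~\ref{lem:nbhd}, some $h\in H$ satisfies $f_l(m)\leq h(m)$ for $l=1,2$ and all $m\in M_l$. Given $x$, choose $m\in M_l$ with $f_l(x)\leq m\leq x$. Then
\[
  f_l^2(x)\leq f_l(m)\leq h(m)\leq h(x).
\]
So $H$ is directed. Being countable, it contains a cofinal increasing sequence, and $D\in\mathbf G$.
\end{proof}

\begin{theorem}\label{thm:basic}
The class $\FVA$ contains $\Vsub(P)$ for every finite $P$, satisfies $\Fac(\FVA)=\FVA$, and is closed under retracts. Its objects are pointed countably based FS-domains.
\end{theorem}

\begin{proof}
Theorem~\ref{thm:FS} gives $\Vsub(P)\in\mathbf G$. Hence $\FVA\subseteq\Fac(\mathbf G)=\mathbf G\subseteq\FVA$, so $\FVA=\mathbf G$ and $\Fac(\FVA)=\FVA$. The identity of a retract of $B$ factors through $B$, which gives closure under retracts.

Let $(f_i)$ be an approximate identity of good maps on $D$, with separators $M_i$. Then $D$ is an FS-domain, and is continuous by Lemma~\ref{lem:nbhd}. If $f_0=ep$ with $e:\Vsub(P)\to D$, then $e(0)\leq f_0(x)\leq x$ for all $x$, so $D$ is pointed. If $y\ll x$, then $y\leq f_i^2(x)$ for some $i$, and so $y\leq f_i(m)\ll m\leq x$ for some $m\in M_i$. Therefore the countable set $\bigcup_if_i[M_i]$ is a basis.
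\end{proof}

\section{\texorpdfstring{$\FVA$}{omega-FVA} solves the Jung--Tix problem}\label{sec:solution}

We now combine erosion with random rounding to approximate the points of $[A\to\Vsub(P)]$ by distributions on finite sets. All the remaining closure properties follow from this approximation.

\subsection{Random rounding}

Let $A$ and $P$ be nonempty finite posets. List as $v_1,\dots,v_m\in\Z^{A\times P}$ the vectors that equal an elementary direction at one $a\in A$ and vanish elsewhere. They are $\geq0$, have entries in $\{0,\pm1\}$, and include all unit vectors. For $z\in\R^{A\times P}$ and $s\in\R^m$ put
\[
  \rho(z,s)=\Bigl\lfloor z+\sum_{j=1}^ms_jv_j\Bigr\rfloor\in\Z^{A\times P},
\]
where the floor is taken entrywise.

\begin{lemma}\label{lem:round}
For every upper set $W$ of $\Z^{A\times P}$, the function
\[
  G_W(z)=\int_{[0,1]^m}\mathbf 1_W\bigl(\rho(z,s)\bigr)\,ds
\]
is Euclidean-continuous on $\R^{A\times P}$ and nondecreasing in each direction $v_j$.
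\end{lemma}

\begin{proof}
Let $0\leq\theta\leq1$. Replacing $z$ by $z+\theta v_j$ amounts to integrating $s_j$ over $[\theta,1+\theta]$ instead of $[0,1]$. As $v_j$ has integer entries, adding $1$ to $s_j$ adds $v_j$ to $\rho(z,s)$. Hence
\[
  G_W(z+\theta v_j)-G_W(z)
  =\int_{s\in[0,1]^m,\ s_j\leq\theta}
   \Bigl(\mathbf 1_W\bigl(\rho(z,s)+v_j\bigr)-\mathbf 1_W\bigl(\rho(z,s)\bigr)\Bigr)\,ds.
\]
Since $W$ is upper and $v_j\geq0$, the right side lies in $[0,\theta]$. So $G_W$ is nondecreasing and Lipschitz in each direction $v_j$, and these include the coordinate directions.
\end{proof}

\subsection{Finite kernels}

\begin{proposition}\label{prop:kernel}
Let $A,P$ be finite posets and $K=[A\to\Vsub(P)]$. There are finite subposets $F_i\subseteq K$ and Scott-continuous maps $k_i:K\to\Vone(F_i)$ such that, for every $x\in K$ and every Scott-continuous $\varphi:K\to[0,1]$,
\begin{equation}\label{eq:kernel}
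  \sum_{y\in F_i}k_i(x)_y\,\varphi(y)\quad\text{increases with $i$ to}\quad\varphi(x).
\end{equation}
\end{proposition}

\begin{proof}
If $A$ or $P$ is empty, $K$ is a point and we take $F_i=K$. Otherwise let $n=|P|$, take $\Phi_i$ and $\beta_i$ from Proposition~\ref{prop:erosion}, and put
\[
  u(a)_p=2(m+1)|\down a|,\qquad C=(m+1)(2|A|+1).
\]
Fix $i$ and an integer $N\geq nC/\beta_{i+1}$. Let $L$ be the set of all $\rho(Nx+u,s)$ with $x\in K$ and $s\in[0,1]^m$. It is a bounded, hence finite, subposet of $\Z^{A\times P}$.

\emph{Rounding up and eroding.} Let $\ell=\rho(Nx+u,s)\in L$ and $w=\ell-Nx$. Each entry of $w$ is within $m+1$ of the corresponding entry of $u$. Thus $0\leq w(a)_p\leq C$, and $w(a)_p\leq w(a')_p$ whenever $a<a'$. It follows that $\ell/N=x+w/N$ is a monotone map $A\to\Rplus^P$, and that
\[
  x(a)(U)\leq(\ell/N)(a)(U)\leq x(a)(U)+\beta_{i+1}
\]
for all $a\in A$ and upper sets $U\subseteq P$. Put $\lambda(\ell)=\Phi_i\circ(\ell/N)$. This is again a monotone map on $A$, and it depends monotonically on $\ell$. Monotonicity of $\Phi_i$ together with \eqref{eq:lower} gives the first of the following inequalities, and \eqref{eq:upper} gives the second:
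\begin{equation}\label{eq:window}
  \bigl(x(a)(U)-\beta_i\bigr)^+\leq\lambda(\ell)(a)(U)\leq\bigl(x(a)(U)-\beta_{i+1}\bigr)^+.
\end{equation}
Taking $U=P$ shows that $\lambda(\ell)\in K$.

\emph{The kernel.} Let $F_i=\lambda[L]$, and let $k_i(x)$ be the distribution of $\lambda(\rho(Nx+u,s))$ for $s$ uniform in $[0,1]^m$. Given an upper set $V\subseteq F_i$, let $W$ be the upper set of $\Z^{A\times P}$ generated by $\lambda^{-1}(V)$. Since $\lambda$ is monotone, $W\cap L=\lambda^{-1}(V)$, so
\[
  k_i(x)(V)=G_W(Nx+u).
\]
If $x\leq x'$ in $K$, then $x'-x$ is a nonnegative combination of the $v_j$ by Lemma~\ref{lem:split}. Lemmas~\ref{lem:round} and~\ref{lem:scott} now show that $k_i$ is Scott-continuous.

\emph{Convergence.} Fix $x$. By \eqref{eq:window}, every point of $\supp k_i(x)$ is below every point of $\supp k_{i+1}(x)$, and any choice of $y_i\in\supp k_i(x)$ increases to $x$. Hence the averages in \eqref{eq:kernel} increase, and for $i\geq1$ the $i$th one lies between $\varphi(y_{i-1})$ and $\varphi(x)$. Finally, $\sup_i\varphi(y_i)=\varphi(x)$.
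\end{proof}

\subsection{Powerdomains, function spaces and Cartesian closedness}

We first treat the spaces $\Vsub(P)$, by applying \eqref{eq:kernel} to three kinds of function $\varphi$.

\begin{proposition}\label{prop:generators}
Let $A,P,Q$ be finite posets, $X=\Vsub(Q)$ and $Y=\Vsub(P)$. Then $[A\to Y]$, $X\times Y$, $\Vsub(X)$ and $[X\to Y]$ belong to $\FVA$.
\end{proposition}

\begin{proof}
Take $F_i,k_i$ from Proposition~\ref{prop:kernel} for $K=[A\to Y]$. As $K$ is convex and contains $0$, the formula $e_i(\nu)=\sum_y\nu_y\,y$ defines a map $\Vsub(F_i)\to K$. It is Scott-continuous by \ref{I1}. Applying \eqref{eq:kernel} to $\varphi(y)=y(a)(U)$ shows that $(e_ik_i)_i$ is an approximate identity. So $[A\to Y]\in\FVA$.

Let $R$ be the disjoint union of $P$ and $Q$. Extension by zero and restriction make $X$ and $Y$ retracts of $\Vsub(R)$. So $X\times Y$ is a retract of $[A\to\Vsub(R)]$ with $A$ a two-point antichain, and it belongs to $\FVA$ by Theorem~\ref{thm:basic}.

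For the other two spaces take $F_i,k_i$ for $K=X$, and let $\iota_i:F_i\to X$ be the inclusion. By \ref{I2}, the self-map $\Vsub(\iota_i)\circ k_i^\dagger$ of $\Vsub(X)$ factors through $\Vsub(F_i)$. It sends $\nu$ to the valuation
\[
  O\longmapsto\int\sum_{y\in F_i}k_i(x)_y\,\mathbf 1_O(y)\,d\nu(x).
\]
By \eqref{eq:kernel} for $\varphi=\mathbf 1_O$ and by \ref{I1}, these values increase to $\nu(O)$. So $\Vsub(X)\in\FVA$.

Finally, consider
\[
  [X\to Y]\longrightarrow[F_i\to Y]\xrightarrow{\ E_i\ }[X\to Y],
  \qquad E_i(g)(x)=\sum_{y\in F_i}k_i(x)_y\,g(y),
\]
where the first map is restriction. The function $E_i(g)=g^\dagger\circ k_i$ is Scott-continuous, and the finite sum is Scott-continuous in $g$. Applying \eqref{eq:kernel} to $\varphi(y)=f(y)(U)$ shows that $E_i(f|_{F_i})$ increases to $f$. Since $[F_i\to Y]\in\FVA$ by the first paragraph, $[X\to Y]\in\Fac(\FVA)=\FVA$.
\end{proof}

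\begin{theorem}[Chen, Kou and Lyu]\label{thm:main}
The following hold.
\begin{enumerate}[label=\textup{(\roman*)}]
\item The objects of $\FVA$ are pointed countably based FS-domains.
\item $\FVA$ contains $\Vsub(P)$ for all finite posets $P$, satisfies $\Fac(\FVA)=\FVA$, and is closed under Scott-continuous retracts.
\item $X\times Y$ and $[X\to Y]$ belong to $\FVA$ whenever $X$ and $Y$ do.
\item $\Vsub(X)$ and $\Vone(X)$ belong to $\FVA$ whenever $X$ does.
\end{enumerate}
In particular, $\FVA$ is a Cartesian closed full subcategory of $\FS$ to which the monads $\Vsub$ and $\Vone$ restrict.
\end{theorem}

\begin{proof}
Parts (i) and (ii) are Theorem~\ref{thm:basic}. Let $a_i=e_ip_i$ and $a_i'=e_i'p_i'$ be approximate identities on $X$ and $Y$ that factor through $X_i=\Vsub(Q_i)$ and $Y_i=\Vsub(P_i)$, with $Q_i,P_i$ finite. Then
\[
  a_i\times a_i',\qquad f\longmapsto a_i'fa_i,\qquad \Vsub(a_i)
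\]
are approximate identities on $X\times Y$, $[X\to Y]$ and $\Vsub(X)$. For the second, composition preserves directed suprema. For the third, the open sets $a_i^{-1}(O)$ increase to $O$. The first map factors through $X_i\times Y_i$ and the third through $\Vsub(X_i)$. The second factors through $[X_i\to Y_i]$, by way of $f\mapsto p_i'fe_i$ and $g\mapsto e_i'gp_i$. Proposition~\ref{prop:generators} therefore places $X\times Y$, $[X\to Y]$ and $\Vsub(X)$ in $\Fac(\FVA)=\FVA$.

Since $X$ is pointed, $\nu\mapsto\nu+(1-\nu(X))\delta_\bot$ maps $\Vsub(X)$ to $\Vone(X)$ and fixes $\Vone(X)$. It changes no value on a proper open set and gives $X$ the value $1$, so it is Scott-continuous. Thus $\Vone(X)$ is a retract of $\Vsub(X)$, which completes (iv).

The full subcategory $\FVA$ contains the one-point dcpo $\Vsub(\varnothing)$. By (iii) and (iv) it inherits the Cartesian closed structure and the two monads from $\DCPO$.
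\end{proof}

\section{Conclusion and a further question}

The main theorem of \cite{CKL} rests on two short computations: the two cases in Lemma~\ref{lem:monotone} and the difference identity in Lemma~\ref{lem:round}. We have not revisited the other results of that paper, on bc-domains, RB-domains and extended valuations, nor the theorem of \cite{XSZ} on arbitrary FS-domains.

The arguments for $\Vsub(X)$ and $[X\to Y]$ in Proposition~\ref{prop:generators} use nothing about $X$ except the existence of kernels satisfying \eqref{eq:kernel}. We do not know whether every pointed countably based FS-domain has such kernels. If so, $\Vsub$ would send every such domain into $\FVA$.

\end{document}
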